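# Sharp total variation and local limit theorems for continuous-state branching processes conditioned on extinction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Ren and Yang proved that a continuous-state branching process, conditioned to die out at a distant time $t$ or during $(t-q,t]$, has a weak limit at time $t-q$. For every critical branching mechanism satisfying Grey's condition, we determine the total variation distance between the whole final part of the path and its limit, up to absolute constants. The estimate holds for all $t$, all $q<t$ and all initial masses, so it gives necessary and sufficient conditions for convergence when these vary together. We also prove a local limit theorem towards the stationary measure, with a two-sided bound on the relative error. In the subcritical case we find the exact order of convergence in both conditional limit theorems and in Yaglom's theorem. No regular variation or extra moment is assumed.

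## 1. Introduction

### 1.1 Setting

Let $(Z,\mathbb P_x)$ be a continuous-state branching (CB) process with branching mechanism
$$\psi(\lambda)=\alpha\lambda+\tfrac12\sigma^2\lambda^2+\int_0^\infty(e^{-\lambda z}-1+\lambda z)\,\pi(dz),\qquad \int (z\wedge z^2)\,\pi(dz)<\infty .$$
As in [LRY], we assume that $\alpha\ge0$ and that Grey's condition $\int^\infty d\lambda/\psi(\lambda)<\infty$ holds. Put
$$\phi(\lambda)=\int_\lambda^\infty\frac{dw}{\psi(w)},\qquad v_t=\phi^{-1}(t),\qquad u_t(\lambda)=v_{t+\phi(\lambda)} .$$
Then $\mathbb E_xe^{-\lambda Z_t}=e^{-xu_t(\lambda)}$, and the extinction time $\zeta$ has density $f_x(t)=x\psi(v_t)e^{-xv_t}$. The law $\mathbb P_x(\,\cdot\mid\zeta=t)$ is defined by the density $f_{Z_r}(t-r)/f_x(t)$ with respect to $\mathbb P_x$ on $\mathcal F_r$, for $r<t$.

Our results are expressed through
$$a_t=\psi'(v_t),\qquad b_t=a_t-\alpha,\qquad \theta_t=x\psi(v_t)-b_t=\partial_t\log\big(e^{\alpha t}f_x(t)\big).$$

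A hat denotes a Laplace transform. Let $W$ be the scale function, so that $\widehat W=1/\psi$ and $W=0$ on $(-\infty,0)$. The stationary measure is $\mu(dy)=W(y)\,dy/y$, and $\hat\mu=\phi$ ([O], [LRY, Theorem 2.1]). If $\alpha>0$, the Yaglom law $\nu$ has $\hat\nu=1-e^{-\alpha\phi}$ ([Li], [La]).

Set $m=\mu$ if $\alpha=0$, and $m=\nu/\alpha$ if $\alpha>0$. In both cases $\hat m(v_q)=\int_0^qe^{-\alpha r}dr$, and differentiating gives $\int f_y(q)\,m(dy)=e^{-\alpha q}$. Hence
$$\kappa_q(dy)=e^{\alpha q}f_y(q)\,m(dy),\qquad \kappa_q^*(dy)=\frac{e^{-yv_q}\,m(dy)}{\hat m(v_q)}$$
are probability measures. Whenever $s,q,t$ appear together, **$t=s+q$**.

### 1.2 Previously known results

The two principal results of Liu, Ren and Yang [LRY, Theorems 4.3 and 4.2] state that, for fixed $x,q$ and $s\to\infty$,
$$\mathbb P_x(Z_s\in\cdot\mid\zeta=t)\to\kappa_q,\qquad \mathbb P_x(Z_s\in\cdot\mid s<\zeta\le t)\to\kappa_q^*\qquad\text{weakly.}\tag{1}$$
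Their Theorem 3.2 states that $\mathbb P_x(Z_t\in dy)/(x\psi(v_t))\to m(dy)$ on $(0,\infty)$, vaguely if $\alpha=0$ and weakly if $\alpha>0$. To my knowledge these are the best results available for general $\psi$. They concern one-dimensional laws with fixed parameters and give no rates.

Related work includes the following.

- Ogura [O] and Chazal, Loeffen and Patie [CLP] obtain spectral expansions under additional analytic assumptions on $\psi$. The latter paper deduces smoothness of densities and total variation rates to equilibrium for processes with immigration.
- Kyprianou and Pardo [KP] describe the time reversal of $Z$ from $\zeta$, without conditioning on $\zeta$.
- For subcritical Galton–Watson processes, Yaglom's theorem holds in total variation [LPP, Theorem 6.1]. For critical ones, [PR] and [PRR] give upper bounds in Yaglom's theorem under a third moment.
- For critical Markov branching processes, [IIAJ] gives rates under regular variation with a remainder condition.

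### 1.3 New results

Write $\|\cdot\|$ for the total variation norm, and $d(P,Q)=\frac12\|P-Q\|$. We compare laws of paths:
$$D=D(x,s,q)=d\Big(\mathbb P_x\big((Z_{s+r})_{0\le r<q}\in\cdot\mid\zeta=t\big),\ \int\kappa_q(dy)\,\mathbb P_y(\,\cdot\mid\zeta=q)\Big),$$
$$D^*=D^*(x,s,q)=d\Big(\mathbb P_x\big((Z_{s+r})_{r\ge0}\in\cdot\mid s<\zeta\le t\big),\ \int\kappa^*_q(dy)\,\mathbb P_y(\,\cdot\mid\zeta\le q)\Big).$$
The notation $A\asymp B$ means $cB\le A\le CB$ with $0<c\le C<\infty$.

**Theorem 1 (critical case).** *Let $\alpha=0$. For all $x,s,q>0$,*
$$D\asymp1\wedge\Big(\frac{|\theta_t|}{a_q}+\frac{a_t^2}{a_q^2}\Big),\qquad D^*\asymp1\wedge\big(q|\theta_t|+q^2a_t^2\big).\tag{2}$$
*Moreover,*
$$\Big|D-q\,|\theta_t|\,d(\kappa_q,\kappa_q*\kappa_q^*)\Big|\le C\Big(\frac{a_t+x\psi(v_t)}{a_q}\Big)^2.\tag{3}$$
*All constants are absolute: they do not depend on $\psi,x,s$ or $q$.*

Since $v_ta_t/2\le\psi(v_t)\le v_ta_t$ by (4) below, this gives the exact range of validity of the approximation.

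**Corollary.** *Along any sequence of critical mechanisms and parameters $(x,s,q)$,*
$$D\to0\iff(1+xv_t)\,a_t/a_q\to0,\qquad D^*\to0\iff(1+xv_t)\,q\,a_t\to0 .$$

**Theorem 2 (local limit theorem).** *For every $\alpha\geq0$, the law of $Z_t$ has a continuous density $p_t(x,\cdot)$ on $(0,\infty)$. If $\alpha=0$, then for all $t,x,y>0$,*
$$\frac{\mathcal E}{50}\le1-\frac{p_t(x,y)}{x\psi(v_t)\,W(y)/y}\le\mathcal E,\qquad\text{where }\ \mathcal E=1\wedge\big(xv_t+a_t\,\mu(0,y]\big).$$

**Theorem 3 (subcritical case).** *Let $\alpha>0$, and fix $x,q_0>0$. There is $s_0$ such that the following hold for $s\ge s_0$ and $q\ge q_0$, with constants depending only on $\psi,x,q_0$.*

*(a) $D^*\asymp|\theta_s|$. This includes $q=\infty$, that is,*
$$d\big(\mathbb P_x(Z_s\in\cdot\mid\zeta>s),\nu\big)\asymp|x\psi(v_s)-\psi'(v_s)+\alpha| .$$

*(b) We have*
$$c\,e^{-\int_{q_0}^qb_r\,dr}\int_s^t|\theta_r|\,dr\le D\le C\int_s^t|\theta_r|\,dr .$$
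*So $D\asymp\int_s^t|\theta_r|\,dr$ on every bounded range of $q$, and uniformly in $q\ge q_0$ if $\int^\infty z\log z\,\pi(dz)<\infty$.*

*(c) If $s\to\infty$ and $q\ge q_0$ varies arbitrarily, then $D\to0$ if and only if*
$$I:=\int_0^qb_{s+r}\exp\Big(-\int_r^qb_z\,dz\Big)dr\to0 .$$

*(d) The measure $m$ has a continuous density $m(y)$, and for all $y>0$,*
$$\Big|\frac{p_s(x,y)}{x\psi(v_s)}-m(y)\Big|\le C\,b_s\,\frac{W(y)}y .$$

When the $z\log z$ condition fails and $q$ is unbounded, (c) decides whether $D\to0$, but I do not determine the exact order of $D$.

### 1.4 Examples

1. Let $\alpha=0$ and fix $x,q$. By (3), $D\sim q\,d(\kappa_q,\kappa_q*\kappa_q^*)\,\psi'(v_t)$. For $\psi(\lambda)=\lambda^2$ one gets $D\sim4e^{-2}q/t$, and this remains true whenever $q=o(t)$.

2. If $\alpha=0$ and $t$ is the mode of $\zeta$, then $\theta_t=0$ and the rate is squared: $D\asymp(a_t/a_q)^2$.

3. The two conditionings allow different windows. For fixed $x$, $q\ge2$ and $t\to\infty$:

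| $\psi(\lambda)$ as $\lambda\to0$ | order of $a_t$ | $D\to0$ iff | $D^*\to0$ iff |
|---|---|---|---|
| $\lambda^{1+p}$, $0<p\le1$ | $1/t$ | $q=o(t)$ | $q=o(t)$ |
| $\lambda/\log(1/\lambda)$ | $t^{-1/2}$ | $q=o(t)$ | $q=o(\sqrt t)$ |
| $\lambda/\log\log(1/\lambda)$ | $1/\log t$ | $\log q=o(\log t)$ | $q=o(\log t)$ |

4. For $\psi(\lambda)=\lambda+\lambda^2$, the exact order in Yaglom's theorem is $e^{-s}$ if $x\ne2$, and $e^{-2s}$ if $x=2$. For $\psi(\lambda)=\lambda+\lambda^{1+p}$ with $0<p<1$, it is $e^{-ps}$.

Two ideas in the proofs come from elsewhere. The factorisation (9) is the one-time form of the Williams decomposition of Abraham and Delmas [AD]. The size-bias identity behind (14) is in the spirit of Stein's method.

## 2. Preliminaries

### 2.1 The branching mechanism

We use the following standard facts [SSV, Chapter 3].

- Compositions of Bernstein functions are Bernstein.
- If $B\not\equiv0$ is Bernstein, then $B'$, $B(\lambda)/\lambda$ and $1/B$ are completely monotone.
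- A bounded Bernstein function has the form $B(0)+\int(1-e^{-\lambda z})\Lambda(dz)$ with $\Lambda$ a finite measure on $(0,\infty)$. It is therefore the transform of $B(\infty)\delta_0-\Lambda$, which has norm at most $2B(\infty)$.

The functions $\psi'$, $g(w):=\psi(w)/w$ and $u_t$ are Bernstein. Also $u_t(\infty)=v_t$ and $u_t'(\lambda)=\psi(u_t(\lambda))/\psi(\lambda)$. Concavity gives $wg'(w)\le g(w)$ and $w\psi''(w)\le\psi'(w)$. Hence
$$g\le\psi'\le2g,\qquad\psi(2w)\le4\psi(w),\qquad\psi\psi''\le(\psi')^2.\tag{4}$$

Grey's condition forces $g(\infty)=\infty$, so $a_{0+}=\infty$. Since $v_r'=-\psi(v_r)$, (4) gives
$$0<-a_r'\le a_r^2.\quad\text{Thus }1/a_r\text{ is increasing and 1-Lipschitz, and }1/a_r\le r.\tag{5}$$
We also have $(\log v_r)'=-g(v_r)$ and $(\log\psi(v_r))'=-a_r$.

The function $W$ is continuous and nondecreasing on $\mathbb R$, with $W(0)=1/g(\infty)=0$. It is the renewal function of the subordinator with exponent $g$, so $W(2y)\le2W(y)$. See [B, Chapters III and VII].

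For probability measures $P,Q$ on $[0,\infty)$ we will use
$$|\hat P(\lambda)-\hat Q(\lambda)|\le d(P,Q),\qquad d(P,P*Q)\le1-Q(\{0\}).$$
In particular, if $Q$ is compound Poisson, then $d(P,P*Q)$ is at most the total mass of its Lévy measure.

### 2.2 Reduction to one time

The law of $Z_s$ given $\zeta=t$ is
$$M(dy)=M_{x,s,q}(dy)=\mathbb P_x(Z_s\in dy)\,f_y(q)/f_x(t).$$
By the Markov property, given $Z_s=y$ the remaining path has law $\mathbb P_y(\cdot\mid\zeta=q)$. So the two path laws defining $D$ have the same conditional law given the starting point. Therefore
$$D=d(M,\kappa_q).$$

For the same reason, $D^*$ equals the distance between the laws of the starting points. It therefore also equals the distance between the joint laws of the remaining lifetime and the starting point. These joint laws are $\tau(dr)M_{x,s,r}(dy)$ and $\tau_0(dr)\kappa_r(dy)$. Here $\tau$ and $\tau_0$ are the probability measures on $(0,q)$ with densities proportional to $f_x(s+r)$ and $e^{-\alpha r}$. Hence
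$$d(\tau,\tau_0)\le D^*\le d(\tau,\tau_0)+\int D(x,s,r)\,\tau_0(dr).\tag{6}$$
If $\alpha>0$, this also holds for $q=\infty$, with $\kappa_\infty^*=\nu$.

### 2.3 Laplace transforms

Fix $x,s,q$, and write
$$v=v_q,\qquad \kappa=\kappa_q,\qquad U(\lambda)=u_s(v+\lambda).$$
Then $U$ is a bounded Bernstein function with $U(0)=v_t$ and $U(\infty)=v_s$. We often use the change of variable
$$r=\phi(v+\lambda)\in(0,q],\qquad v+\lambda=v_r,\qquad U(\lambda)=v_{s+r},\qquad dr=-\frac{d\lambda}{\psi(v+\lambda)} .\tag{7}$$
We have $e^{-\lambda y}f_y(q)=f_y(r)\psi(v)/\psi(v_r)$ and $\mathbb E_xf_{Z_s}(r)=f_x(s+r)$. Therefore
$$\hat\kappa(\lambda)=\frac{\psi(v)\,e^{\alpha(q-r)}}{\psi(v+\lambda)}=\exp\Big(-\int_r^qb_z\,dz\Big),\qquad \hat M(\lambda)=\hat\kappa(\lambda)\exp\Big(-\int_{s+r}^t\theta_z\,dz\Big).\tag{8}$$
Equivalently,
$$M=N*\xi,\qquad \hat N(\lambda)=\frac{U'(\lambda)}{U'(0)}=\frac{\psi(v)\,\psi(U(\lambda))}{\psi(v+\lambda)\,\psi(v_t)},\qquad\hat\xi(\lambda)=e^{-x(U(\lambda)-v_t)} .\tag{9}$$
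Here $N$ is a probability measure on $(0,\infty)$, because $U'$ is completely monotone and vanishes at infinity. Put $\beta=x\psi(v_t)$. Integrating $U'$ shows that $\xi$ is compound Poisson with Lévy measure
$$\frac{\beta}{\psi(v)}\,\frac{N(dy)}y,\qquad\text{of total mass }x(v_s-v_t).\tag{10}$$

## 3. Proof of Theorem 1

In this section $\alpha=0$ and all constants are absolute. We have $\kappa(dy)=\psi(v)e^{-vy}W(y)\,dy$, and (4) gives $v/\psi(v)\le2/a_q$. Put
$$\varepsilon=\frac{a_t}{a_q}\le1,\qquad\bar\varepsilon=\frac{a_t+\beta}{a_q},\qquad G=q(\delta_0-\kappa_q^*)=\frac1{\psi(v)}\int(\delta_0-\delta_y)\frac{\kappa(dy)}y .$$

### 3.1 Smoothing by the limit law

**Lemma 4.** *For $h>0$,*
$$\|\kappa-\kappa*\delta_h\|\le2vh,\tag{11}$$
$$\|\kappa*G\|\le\frac4{a_q},\qquad\|\kappa*G*(\delta_0-\delta_h)\|\le\frac{16\sqrt{vh}}{a_q},\qquad\|\kappa*G*G\|\le\frac{64}{a_q^2}.\tag{12}$$

*Proof.* Since $W$ is nondecreasing, $\kappa\ge e^{-vh}\,\kappa*\delta_h$. So $d(\kappa,\kappa*\delta_h)\le1-e^{-vh}$. This gives (11), and then $\|\kappa*G\|\le2v/\psi(v)\le4/a_q$.

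It also gives $\kappa[0,h]\le vh$ for all $h$, so
$$\int(vy)^{-1/2}\kappa(dy)\le\int_0^1z^{-1/2}dz=2.$$
By (11),
$$\|\kappa*(\delta_0-\delta_y)*(\delta_0-\delta_h)\|\le4v(y\wedge h)\le4v\sqrt{yh}.$$
Integrating against $\kappa(dy)/(y\psi(v))$ gives the second bound in (12). Integrating that bound against $\kappa(dh)/(h\psi(v))$ gives the third. ∎

### 3.2 An integral estimate

In the variable $r$ of (7), $\hat N(\lambda)$ equals
$$n(r)=\exp\Big(-\int_r^q(a_z-a_{s+z})\,dz\Big),$$
which is increasing in $r$.

**Lemma 5.** *If $\varepsilon\le1/4$, then $J:=\int_0^qn(r)\,|a'_{s+r}|\,dr\le56\,\varepsilon^2a_q$.*

*Proof.* Let $h=1/(2a_t)$. By (5), $s\ge1/a_t-1/a_q\ge h$, and $a_z\le2a_t$ for $z\ge t-h$.

First take $r\in((q-h)^+,q]$. Then $a_r-a_{s+r}\ge a_q-2a_t\ge a_q/2$, so $n(r)\le e^{-a_q(q-r)/2}$. Also $|a'_{s+r}|\le4a_t^2$ by (5). This range contributes at most $8a_t^2/a_q=8\varepsilon^2a_q$.

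Now take $0<r\le q-h$, if there are such $r$. Then
$$n(r)\le n(q-h)\le e^{-1/(4\varepsilon)},$$
and also
$$n(r)=\exp\Big(-\int_r^{s+r}a_z\,dz+\int_q^ta_z\,dz\Big)\le e^{-s(a_{s+r}-a_q)} .$$
Substitute $w=a_{s+r}$. Use the first bound for $w\le2a_q$ and the second for $w>2a_q$. Since $sa_q\ge1/(2\varepsilon)\ge2$, this range contributes at most
$$2a_qe^{-1/(4\varepsilon)}+s^{-1}e^{-sa_q}\le3a_qe^{-1/(4\varepsilon)}\le48\varepsilon^2a_q .$$
The last step uses $e^{-z}\le z^{-2}$. ∎

### 3.3 The expansion

**Lemma 6.** *We have $\|N-\kappa\|\le C\varepsilon$ and*
$$\|N-\kappa-a_t\,\kappa*G\|\le C\varepsilon^2.\tag{13}$$

*Proof.* The function $\psi(U)=U\,g(U)$ is a product of bounded Bernstein functions. So there is a finite signed measure $R$ on $[0,\infty)$ with $\hat R=\psi(U)/\psi(v_t)$. Its total mass is $1$, and $N=\kappa*R$ by (9).

Write $\psi'(U(\lambda))=a_t+\int(1-e^{-\lambda z})\Lambda(dz)$, with $\Lambda$ finite. Differentiating $\hat R$ gives $\hat R'=\psi'(U)\hat N/\psi(v)$. By uniqueness of Laplace transforms,
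$$-y\,R(dy)=\frac1{\psi(v)}\Big[a_tN+\int(N-N*\delta_z)\,\Lambda(dz)\Big](dy).$$

For $y>0$, let $K_y=(\kappa-\kappa*\delta_y)/y$. Since $N-\kappa=\int_{(0,\infty)} K_y\,(-y)R(dy)$, we obtain
$$N-\kappa=\frac{a_t}{\psi(v)}\int K_y\,N(dy)+\frac1{\psi(v)}\iint(K_y-K_{y+z})\,N(dy)\Lambda(dz).\tag{14}$$
By (11), $\|K_y\|\le2v$. So the first term on the right has norm at most $4\varepsilon$.

For the second term, write
$$K_y-K_{y+z}=\frac z{y+z}K_y+\frac{\kappa*\delta_{y+z}-\kappa*\delta_y}{y+z}.$$
By (11), this has norm at most $4vz/(y+z)$. By Tonelli's theorem and (7),
$$\iint\frac z{y+z}\,N(dy)\Lambda(dz)=\int_0^\infty\hat N(\lambda)\,\frac{d}{d\lambda}\psi'(U(\lambda))\,d\lambda=J .$$
So the second term of (14) has norm at most $8J/a_q$. If $\varepsilon\le1/4$, this is at most $C\varepsilon^2$ by Lemma 5. If $\varepsilon>1/4$, then (14) itself bounds that norm by $2+4\varepsilon\le C\varepsilon^2$. In both cases $\|N-\kappa\|\le C\varepsilon$.

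Finally, replace $N$ by $\kappa$ in the first term of (14). This turns that term into $a_t\,\kappa*G$, with an error of at most $4\varepsilon\|N-\kappa\|\le C\varepsilon^2$. ∎

**Proposition 7.** $\|M-\kappa+\theta_t\,\kappa*G\|\le C\bar\varepsilon^{\,2}$.

*Proof.* Let $S=\kappa+a_t\,\kappa*G$. By (9) and (13), $\|M-S*\xi\|\le C\varepsilon^2$.

For $z\ge0$, the convolution exponential $e^{-zG}$ is the compound Poisson law with Lévy measure $z\kappa(dy)/(y\psi(v))$. Compare this with (10). Couple $Y\sim\xi$ and $Y_0\sim e^{-\beta G}$ by letting them share the jumps governed by the minimum of the two Lévy measures. Then
$$v\,\mathbb E|Y-Y_0|\le\frac{v\beta}{\psi(v)}\|N-\kappa\|\le C\bar\varepsilon^{\,2}.$$
By Lemma 4 and Jensen's inequality,
$$\|S*\xi-S*e^{-\beta G}\|\le2v\,\mathbb E|Y-Y_0|+16\varepsilon\sqrt{v\,\mathbb E|Y-Y_0|}\le C\bar\varepsilon^{\,2}.$$

Taylor's formula gives
$$e^{-\beta G}=\delta_0-G*\int_0^\beta e^{-zG}dz=\delta_0-\beta G+G*G*\int_0^\beta(\beta-z)e^{-zG}dz .$$
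Apply the second form to $\kappa$ and the first to $a_t\,\kappa*G$. By (12),
$$\|S*e^{-\beta G}-\kappa-(a_t-\beta)\,\kappa*G\|\le\big(\tfrac12\beta^2+a_t\beta\big)\|\kappa*G*G\|\le C\bar\varepsilon^{\,2}.$$
Since $\theta_t=\beta-a_t$, adding the three estimates proves the claim. ∎

Proposition 7 gives (3), because $\frac12\|\kappa*G\|=q\,d(\kappa,\kappa*\kappa_q^*)$.

It also gives $D\le2|\theta_t|/a_q+C\bar\varepsilon^{\,2}$, and $\bar\varepsilon\le|\theta_t|/a_q+2\varepsilon$. This proves the upper bound for $D$ in (2) when $|\theta_t|\le a_q$. Otherwise that bound follows from $D\le1$.

### 3.4 The lower bound for $D$

Let $L(w)=\log\psi(w)-xw$, so that $f_x(r)=xe^{L(v_r)}$.

**Lemma 8.** *For $r>0$ and $0<h\le1$,*
$$\Omega(r,h):=\max_{0\le z\le h}\big|L((1+z)v_r)-L(v_r)\big|\ge\frac1{145}\Big(h\frac{|\theta_r|}{a_r}+h^2\Big).$$

*Proof.* We have $\log\psi(w)=\log w+\log g(w)$, and $\log g$ is concave. So $L''(w)\le-w^{-2}$. By (4), $L''\ge-(\psi'/\psi)^2\ge-4w^{-2}$.

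Thus $F(z)=L((1+z)v_r)-L(v_r)$ satisfies $-4\le F''\le-1/4$ on $[0,1]$. It follows that
$$h^2/16\le2F(h/2)-F(h)\le3\Omega,\qquad h|F'(0)|\le\Omega+2h^2 .$$
Hence $h|F'(0)|+h^2\le145\,\Omega$. Finally, $|F'(0)|=|\theta_r|/g(v_r)\ge|\theta_r|/a_r$. ∎

By concavity of $U$ and (4),
$$U(v)-U(0)\ge vU'(v)\ge\frac{v\,\psi(v_t)}{4\psi(v)}\ge\frac{\varepsilon v_t}8 .$$
For $0\le\lambda\le v$ we have $\hat\kappa(\lambda)\ge1/4$ and $\hat M(\lambda)=\hat\kappa(\lambda)e^{L(U(\lambda))-L(v_t)}$. Therefore
$$D\ge\sup_{0\le\lambda\le v}|\hat M(\lambda)-\hat\kappa(\lambda)|\ge\tfrac14\big(1-e^{-\Omega(t,\varepsilon/8)}\big).$$
Lemma 8 gives $145\,\Omega(t,\varepsilon/8)\ge|\theta_t|/(8a_q)+\varepsilon^2/64$. This proves the lower bound for $D$.

### 3.5 The bounds for $D^*$

Let $\Delta=q|\theta_t|+q^2a_t^2$. Differentiating $\theta$ and using (4), we get
$$\theta_r'=-a_r\theta_r-k_r,\qquad k_r:=a_r^2-\psi(v_r)\psi''(v_r)\in[0,a_r^2].\tag{15}$$

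**Upper bound.** We may assume $\Delta\le1/4$. Then $qa_t\le1/2$, so $a_r\le2a_t$ on $[s,t]$ by (5). Solving (15) backwards from $t$ gives
$$|\theta_r|\le e\,(|\theta_t|+4qa_t^2)\le4e\Delta/q\qquad(s\le r\le t).$$
So $\log f_x$ oscillates by at most $4e\Delta$ on $[s,t]$, and $d(\tau,\tau_0)\le4e\Delta$.

For $0<r\le q$ we have $1/a_r\le q$. The upper bound for $D$ then gives
$$D(x,s,r)\le C\big(q|\theta_{s+r}|+q^2a_{s+r}^2\big)\le C\Delta.$$
Now (6) gives $D^*\le C\Delta$.

**Lower bound.** We may assume $D^*<1/3480$. Since $L$ is concave and $v_r$ is monotone, $f_x$ is unimodal. So it is monotone on one of the two halves of $[s,t]$. Let $T=[r_1-q/6,r_1]$ be the middle third of that half.

Let $\bar f$ be $f_x$ divided by its mean over $[s,t]$, and let $r\in T$. By monotonicity, on one of the two neighbouring thirds $\bar f-1$ has constant sign and modulus at least $|\bar f(r)-1|$. That third has relative length $1/6$, so (6) gives $|\bar f(r)-1|\le6D^*$. Hence $\log f_x$ oscillates by at most $24D^*$ on $T$.

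On the other hand,
$$v_{r_1-q/6}/v_{r_1}=\exp\int_Tg(v_r)\,dr\ge1+qa_{r_1}/12 .$$
Lemma 8 with $h=1\wedge(qa_{r_1}/12)$ therefore gives
$$h|\theta_{r_1}|/a_{r_1}+h^2\le3480\,D^*<1 .$$
So $h<1$, and $q|\theta_{r_1}|+q^2a_{r_1}^2\le CD^*$. Finally $a_t\le a_{r_1}$, and solving (15) forwards gives $|\theta_t|\le|\theta_{r_1}|+qa_{r_1}^2$. Thus $\Delta\le CD^*$. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

**A formula for the density.** Let $\alpha\ge0$ and fix $t,x$. Both $u_t$ and $g\circ u_t$ are bounded Bernstein functions, so
$$u_t=v_t(1-\hat\rho),\qquad g\circ u_t=g(v_t)(1-\hat\rho_1).$$
Here $\rho$ is a probability measure on $(0,\infty)$, and $\rho_1$ is a positive measure of mass $1-\alpha/g(v_t)$. The law of $Z_t$ is $P=\sum_{k\ge0}c_k\rho^{*k}$, where $(c_k)$ is the Poisson distribution with mean $xv_t$.

Define the continuous function
$$V=W*(\delta_0-\rho)*(\delta_0-\rho_1).$$
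Its transform is $\psi(u_t)/(\psi(v_t)\psi)=u_t'/\psi(v_t)$. Since $u_t'=-v_t\hat\rho'$ and $-\hat P'=xu_t'\hat P$, we obtain
$$y\,\rho(dy)=g(v_t)V(y)\,dy,\qquad y\,P(dy)=x\psi(v_t)\,(V*P)(y)\,dy.\tag{16}$$
So $V\ge0$, and $p_t(x,y)=x\psi(v_t)(V*P)(y)/y$ is a continuous density on $(0,\infty)$.

Now let $\alpha=0$. The ratio in Theorem 2 is $\mathcal R=(V*P)(y)/W(y)\geq0$.

**Upper bound on $1-\mathcal R$.** Since $W-W*\rho\ge0$ and $\rho_1\ge0$,
$$V\le W-W*\rho\le W.\tag{17}$$
By (16), this gives $\rho\le g(v_t)\mu$.

The Taylor coefficients of order $k\ge2$ of $z\mapsto\psi(v_t(1-z))$ are nonnegative. They are summable, as one sees by letting $z\uparrow1$. Substituting $z=\hat\rho$ gives
$$(\delta_0-\rho)*(\delta_0-\rho_1)\ge\delta_0-\frac{a_t}{g(v_t)}\rho .$$
Together with $\rho\le g(v_t)\mu$ and the monotonicity of $W$, this yields
$$V(y)\ge W(y)\big(1-a_t\,\mu(0,y]\big)^+.\tag{18}$$
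Keeping only the atom of $P$ at $0$, we get $\mathcal R\ge e^{-xv_t}(1-a_t\mu(0,y])^+$. Hence $1-\mathcal R\le\mathcal E$.

**Lower bound on $1-\mathcal R$.** By (17),
$$(V*P)(y)\le\sum_{k\ge0}c_k\big(W*\rho^{*k}-W*\rho^{*(k+1)}\big)(y)\le W(y)\max_kc_k ,$$
because the differences are nonnegative and telescope.

If $xv_t\le1$, then $\max_kc_k=e^{-xv_t}$. If $xv_t>1$, then $(c_k)$ is a convolution of the Poisson law of mean $1$ with another law, so $\max_kc_k\le e^{-1}$. This settles the case $xv_t>1$, and gives $1-\mathcal R\ge xv_t/2$ when $xv_t\le1$.

Suppose $xv_t\le1$. By (17) and $W(y)\le2W(y/2)$,
$$1-\mathcal R\ge c_0\frac{W(y)-V(y)}{W(y)}\ge\frac{(W*\rho)(y)}{e\,W(y)}\ge\frac{\rho(0,y/2]}{2e}.$$
The doubling property of $W$ also gives $\mu(0,y]\le2\mu(0,y/2]$. By (16), (18) and (4),
$$\rho(0,y/2]\ge\frac{g(v_t)}{a_t}\int_0^{a_t\mu(0,y/2]}(1-z)^+dz\ge\frac18\big(1\wedge a_t\mu(0,y]\big).$$
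Combining these bounds, $\mathcal E\le(2+16e)(1-\mathcal R)\le50(1-\mathcal R)$. ∎

## 5. Proof of Theorem 3

Now $\alpha>0$, and constants may depend on $\psi,x,q_0$. We enlarge $s_0$ finitely many times.

### 5.1 Behaviour of $\theta$

Write $\theta_r=\Theta(v_r)$, where $\Theta=x\psi-\psi'+\alpha$. Note that $\psi''(0+)\in(0,\infty]$. There are two cases.

*Case 1: $\psi''(0+)\ne\alpha x$.* Then $\theta_r/b_r\to\alpha x/\psi''(0+)-1\ne0$.

*Case 2: $\psi''(0+)=\alpha x$.* Then $\Theta(0)=\Theta'(0+)=0$, and $\Theta''=x\psi''-\psi'''$ is completely monotone and nonzero. Hence $\Theta(w)=w\gamma(w)$, where $\gamma(w)=\int_0^1\Theta'(zw)\,dz$ is a positive Bernstein function.

The functions $\psi'-\alpha$ and $\gamma$ are nonnegative, increasing and concave. Also $e^{-a_rz}v_r\le v_{r+z}\le e^{-\alpha z}v_r$. So in both cases $\theta_r\to0$, $\theta$ has constant sign on $[s_0,\infty)$, and
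$$c\,e^{-Cz}|\theta_r|\le|\theta_{r+z}|\le C|\theta_r|,\qquad v_r+\psi(v_r)+|\theta_r|\le Cb_r\qquad(r\ge s_0,\ z\ge0).\tag{19}$$

With $r$ as in (7), let $B(\lambda)=\int_{s+r}^tb_z\,dz$. Its derivative
$$B'(\lambda)=\frac{\psi'(u_s(v+\lambda))-\alpha}{v+\lambda}\cdot\frac1{g(v+\lambda)}$$
is completely monotone. So $e^{-B}$ is the transform of a compound Poisson law $\eta$, whose Lévy measure has mass $\int_s^tb_z\,dz$. By (8) and (9),
$$\kappa=N*\eta.\tag{20}$$

### 5.2 Part (b)

**Upper bound.** We prove it for all $q>0$. In Case 1, (9), (10) and (20) give
$$D\le d(M,N)+d(N,\kappa)\le\int_s^t\big(x\psi(v_r)+b_r\big)dr\le C\int_s^t|\theta_r|\,dr .$$

In Case 2, (8) gives $\hat M=\hat\kappa\,e^{-H}$, where $H(0)=0$ and
$$H'(\lambda)=\gamma(U(\lambda))\cdot\frac{U(\lambda)}{\psi(v+\lambda)} .$$
The first factor is the transform of a signed measure $\chi$ with $\|\chi\|\le2\gamma(v_s)$. The second factor is the product of $u_s(v+\lambda)/(v+\lambda)$ and $1/g(v+\lambda)$, so it is the transform of a positive measure $\omega$. By (7),
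$$\int\frac{\omega(dy)}y=\int_0^\infty\hat\omega(\lambda)\,d\lambda=\int_s^tv_r\,dr\le v_s\,(q\wedge\alpha^{-1}).$$

Hence $H(\lambda)=\int(1-e^{-\lambda y})\Gamma(dy)$, where $\Gamma(dy)=(\omega*\chi)(dy)/y$ satisfies
$$\|\Gamma\|\le\|\chi\|\int\frac{\omega(dy)}y\le2\theta_s\,(q\wedge\alpha^{-1}).$$
Let $Q_\pm$ be the compound Poisson laws with Lévy measures $\Gamma^\pm$. Then $M*Q_-=\kappa*Q_+$. So $D\le\|\Gamma\|\le C\int_s^t\theta_r\,dr$, by (19).

**Lower bound.** Evaluate (8) at $r=q_0/2$. If $\theta>0$, then $\int_s^t\theta_z\,dz\le xv_s\le1$. So for either sign of $\theta$,
$$D\ge\frac12\exp\Big(-\int_{q_0/2}^qb_z\,dz\Big)\int_{s+q_0/2}^t|\theta_z|\,dz .$$
By (19) and $q\ge q_0$, the last integral is at least $c\int_s^t|\theta_z|\,dz$.

For the last assertion of (b), substitute $w=v_r$. This shows that $\int^\infty b_r\,dr<\infty$ if and only if $\int_0^1(\psi'(w)-\alpha)\,dw/w<\infty$. Now
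$$\psi'(w)-\alpha=\sigma^2w+\int(1-e^{-wz})\,z\,\pi(dz),$$
so by Tonelli's theorem this condition is equivalent to $\int^\infty z\log z\,\pi(dz)<\infty$.

### 5.3 Part (a)

Let $\Phi(r)=\exp\int_s^{s+r}\theta_z\,dz$ and $\bar\Phi=\int\Phi\,d\tau_0$. Then $d\tau/d\tau_0=\Phi/\bar\Phi$.

By (19), $|\log\Phi(r)|\le\ell r$, where $\ell=C|\theta_s|\le\alpha/2$. The law $\tau_0$ is stochastically dominated by the exponential law of rate $\alpha$. Hence $\bar\Phi\le2$ and
$$d(\tau,\tau_0)\le\int|\Phi-1|\,d\tau_0\le\int_0^\infty(e^{\ell r}-1)\,\alpha e^{-\alpha r}dr\le\frac{2\ell}\alpha .$$
By §5.2 and (19), $D(x,s,r)\le Cr|\theta_s|$ for all $r>0$. So (6) gives $D^*\le C|\theta_s|$.

Conversely, $\theta$ has constant sign, so (19) gives
$$|\Phi(r+q_0/2)-\Phi(r)|/\bar\Phi\ge c|\theta_s|\qquad(0<r<q_0/2).$$
By the triangle inequality, $\int_0^{q_0}|\Phi/\bar\Phi-1|\,dr\ge c|\theta_s|$. The density of $\tau_0$ on $(0,q_0)$ is at least $\alpha e^{-\alpha q_0}$. So $D^*\ge d(\tau,\tau_0)\ge c|\theta_s|$.

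### 5.4 Part (c)

Put $A(r)=\int_r^qb_z\,dz$. By (8), $\hat\kappa(\lambda)=e^{-A(r)}$ and $A(0+)=\infty$. In particular $\int_0^rb_ze^{-A(z)}dz=e^{-A(r)}$.

**Sufficiency.** We prove the explicit bound
$$D\le2I+xv_s+4b_s/\alpha.\tag{21}$$

The function $u_s(\lambda)/\lambda$ is the transform of the tail of the Lévy measure of $u_s$. So there is a random variable $Y$ with a nonincreasing density on $(0,\infty)$ such that
$$\mathbb Ee^{-\lambda Y}=\frac{v\,U(\lambda)}{v_t\,(v+\lambda)}.$$
Let $N_1$ be the probability measure with
$$\hat N_1(\lambda)=\mathbb Ee^{-\lambda Y}\cdot\frac{g(v)}{g(v+\lambda)}=\hat N(\lambda)\cdot\frac{g(v_t)}{g(U(\lambda))}.\tag{22}$$
Both fractions in (22) are transforms of probability measures. The second of these measures has an atom at $0$ of size $g(v_t)/g(v_s)\ge\alpha/a_s$. Hence $d(N,N_1)\le b_s/\alpha$.

Let $Y'\sim\eta$ be independent of $Y$. Since $Y$ has a nonincreasing density, the distance between the laws of $Y$ and $Y+h$ is $\mathbb P(Y\le h)$. The law of $Y$ is a convolution factor of $N_1$, so
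$$d(N_1,N_1*\eta)\le\mathbb P(Y\le Y')\le2\,\mathbb E\frac{Y'}{Y+Y'}=2\int_0^\infty\mathbb Ee^{-\lambda Y}\,\hat\eta(\lambda)\,B'(\lambda)\,d\lambda .$$
By (20) and (22),
$$\mathbb Ee^{-\lambda Y}\,\hat\eta(\lambda)\le\hat\kappa(\lambda)\,\frac{g(v_r)}{g(v)}\le e^{-A(r)}\Big(1+\frac{b_r}\alpha\Big).$$
Therefore
$$d(N_1,N_1*\eta)\le2\int_0^qe^{-A(r)}\Big(1+\frac{b_r}\alpha\Big)b_{s+r}\,dr\le2I+\frac{2b_s}\alpha .$$
Finally, $D\le d(M,N)+2d(N,N_1)+d(N_1,N_1*\eta)$ and $d(M,N)\le xv_s$. This proves (21).

**Necessity.** If $\psi''(0+)<\infty$, then $I\le\int_s^\infty b_z\,dz\to0$ and there is nothing to prove. Otherwise $-\theta_z\ge b_z/2$ for $z\ge s_0$, and (8) gives
$$D\ge\tfrac12e^{-A(r)}\int_r^qb_{s+z}\,dz\qquad(0<r\le q).$$
Given $K>0$, choose $r$ with $A(r)=K$. Since $b$ is decreasing,
$$I\le\int_r^qb_{s+z}\,dz+\int_0^rb_ze^{-A(z)}dz\le2e^KD+e^{-K}.$$
As $K$ is arbitrary, $D\to0$ implies $I\to0$.

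### 5.5 Part (d)

Since $-\hat m'=(1-\hat\nu)/\psi$, the measure $m$ has the continuous density $m(y)=\big(W*(\delta_0-\nu)\big)(y)/y$.

Take $\rho,\rho_1,P$ as in Section 4, at time $s$. By (16) and the monotonicity of $W$, the left side of (d) is at most $W(y)/y$ times
$$\big\|(\delta_0-\rho)*(\delta_0-\rho_1)*P-(\delta_0-\nu)\big\|\le2\|\rho_1\|+2\|P-\delta_0\|+\|\rho-\nu\| .$$
Here $\|\rho_1\|\le b_s/\alpha$ and $\|P-\delta_0\|\le2xv_s$.

The law of $Z_s$ given $\zeta>s$ is a mixture in which $\rho$ has weight $c_1/(1-c_0)\ge e^{-xv_s}$. So part (a) with $q=\infty$ gives $d(\rho,\nu)\le xv_s+C|\theta_s|$. By (19), each of the three terms is at most $Cb_s$. ∎
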